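\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\val}{\mathsf{val}}
\setlist{itemsep=1pt,topsep=3pt}

\title{A $(17/14+\eps)$-Approximation for Two-Edge Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The 2-Edge-Connected Spanning Subgraph problem (2ECSS) asks for a 2-edge-connected spanning subgraph with as few edges as possible. A $5/4$-approximation was given by Bosch-Calvo et al. The best ratio known so far is $59/48+\eps\approx 1.229$, which combines a result of Jabal Ameli with the PTAS of Noguchi and Terao for square-free 2-matching. We give a deterministic polynomial-time $(17/14+\eps)$-approximation, where $17/14<1.2143$. On a graph with $n$ vertices, our solution also has at most $(6/5+\eps)\opt+(\opt-n)/5$ edges, so the ratio is $6/5+\eps$ on Hamiltonian graphs.
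\end{abstract}

\section{Introduction}

A network that has to survive the failure of a link needs more links than a spanning tree, and survivable network design asks how few are enough. The simplest question of this kind is the 2-Edge-Connected Spanning Subgraph problem (2ECSS). The input is an unweighted 2-edge-connected (2EC) graph $G=(V,E)$ with $n$ vertices. A \emph{solution} is a 2EC spanning subgraph of $G$. We look for a solution with the minimum number $\opt=\opt(G)$ of edges.

The problem is APX-hard~\cite{CL99,F98}. Its approximation ratio was lowered to $3/2$ by Khuller and Vishkin~\cite{KV94}, to $17/12$ by Cheriyan, Seb\H{o}, and Szigeti~\cite{CSS01}, and to $4/3$ by Seb\H{o} and Vygen~\cite{SV14} and by Hunkenschr\"oder, Vempala, and Vetta~\cite{HVV19}. Garg, Grandoni, and Jabal Ameli~\cite{GGJ23} went below $4/3$, and Kobayashi and Noguchi~\cite{KN23} reached $1.3+\eps$ by starting from a 2-edge cover without triangle components. Bosch-Calvo, Garg, Grandoni, Hommelsheim, Jabal Ameli, and Lindermayr~\cite{BGG25} obtained $5/4$, and Hommelsheim, Lindermayr, and Liu~\cite{HLL26} obtained $5/4-10^{-6}$.

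Further progress came from also excluding 4-cycle components from the cover. A PTAS for such covers gives the ratio $1.24+\eps$ by~\cite{HLL26}, and $59/48+\eps$ by a manuscript of Jabal Ameli~\cite{Ame26}, which we know only through its description in~\cite{NT26}. Noguchi and Terao~\cite{NT26} recently found this PTAS. To our knowledge, $59/48+\eps>1.229$ is the best ratio before the present work. We prove the following.

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$, there is a deterministic polynomial-time algorithm for 2ECSS whose solution has at most
\[
\min\Big\{\tfrac{17}{14}\,\opt,\ \ \tfrac65\,\opt+\tfrac15(\opt-n)\Big\}+\eps\cdot\opt
\]
edges. In particular, its ratio is $17/14+\eps$ in general and $6/5+\eps$ on Hamiltonian graphs.
\end{theorem}

The size of such a cover cannot certify a ratio below $6/5$, even in highly connected graphs. To see this, join a clique on $m\ge5$ vertices completely to $t$ disjoint 5-cycles. There is a cover with $5t+m$ edges, while every solution has at least $6t$ edges. We do not reach $6/5$ on all graphs. The gap comes from a single place, the initial credit of components with bridges (Lemma~\ref{lem:initial}). Every other step of the proof works at ratio $6/5$.

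\subsection{Related Work}

Covers without short cycle components correspond to 2-matchings without short cycles~\cite{KN23,NT26}. A maximum triangle-free 2-matching can be found in polynomial time~\cite{H24}. The exact complexity is open when 4-cycles are forbidden as well, and the problem is NP-hard when 5-cycles are also forbidden~\cite{CP80}. Similar covers have been used for the vertex-connectivity version of 2ECSS, giving the ratios $95/72+\eps$~\cite{KN26} and $9/7+\eps$~\cite{Ame26,NT26}.

We use the framework of~\cite{GGJ23,KN23,BGG25}, which consists of structured graphs, a canonical cover, credits, bridge covering, and gluing. Gluing onto one large component, and saving an edge by a Hamiltonian path through a small cycle, are as in~\cite{BGG25}. Reductions along 3-vertex cuts were introduced in~\cite{GHL24}, and reductions along separating cycles in~\cite{HLL26}. The argument with successors on a cycle goes back to Chv\'atal and Erd\H{o}s~\cite{CE72}. The main new ingredients are Lemma~\ref{lem:sweep}, which covers five bridges per added edge, and the gluing argument of Section~\ref{sec:gluing}, which is based on dominators and closest cuts. The only outside results we use are Menger's theorem, the PTAS of the preprint~\cite{NT26}, and a standard fact about parallel edges.

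\section{Overview of our Approach}\label{sec:overview}

For a subgraph $F$, we write $|F|$ for its number of edges. A vertex of a subgraph $C$ is \emph{outer} if it has a neighbor in $G$ outside $V(C)$, and \emph{inner} otherwise. A \emph{separation} $(Y,N,Y')$ is a partition of $V$ with no edge between the \emph{sides} $Y$ and $Y'$. Its \emph{order} is $|N|$. Throughout, we fix $\eps\in(0,1]$ and a parameter $c\in[1/5,3/14]$, and we put
\[
b(G)=(1+c+\eps)\,\opt(G)+(3-14c)\big(\opt(G)-|V(G)|\big),\qquad n_0=\lceil 250/\eps\rceil .
\]
Note that $0\le 3-14c\le1/5$. We will find a solution with at most $b(G)$ edges. The choices $c=3/14$ and $c=1/5$ give the two bounds of Theorem~\ref{thm:main}.

\paragraph{Structured graphs.}
A 2EC subgraph $C$ with at least one edge is \emph{contractible} if every solution has at least $\max\{\frac56|C|,\,|V(C)|-1\}$ edges with both ends in $V(C)$.

\begin{definition}
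A graph $G$ is \emph{structured} if it is simple and 2-vertex-connected and satisfies the following conditions.
\begin{enumerate}[label=(S\arabic*)]
\item No subgraph on at most 63 vertices is contractible.
\item Every separation whose sides both have at least 2 vertices has order at least 3.
\item Every separation whose sides both have at least 10 vertices has order at least 4.
\item If $C$ is a cycle with $|C|\le9$, every separation $(Y,V(C),Y')$ has a side with at most 54 vertices.
\item If $C$ is a cycle with $5\le|C|\le9$, then $G[V(C)]$ has a Hamiltonian path between two outer vertices.
\end{enumerate}
\end{definition}

The following reduction is proved in Appendix~\ref{app:reduction}.

\begin{lemma}\label{lem:reduction}
Suppose that a solution with at most $b(G)-11$ edges can be found in polynomial time for every structured graph $G$ with more than $n_0$ vertices. Then a solution with at most $b(G)$ edges can be found in polynomial time for every 2EC graph $G$.
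\end{lemma}

From now on $G$ is structured and $n>n_0$.

\paragraph{The initial cover.}
A \emph{cover} is a spanning subgraph of minimum degree at least 2. It is \emph{$C_{\le4}$-free} if none of its components is a cycle of length at most 4. Every solution is such a cover.

\begin{theorem}[{\cite[Corollary 13]{NT26}}]\label{thm:NT}
Fix $\delta>0$. Given a simple graph that has a $C_{\le4}$-free cover, one can compute deterministically in polynomial time a $C_{\le4}$-free cover with at most $1+\delta$ times the minimum number of edges.
\end{theorem}

Let $S$ be a cover. A \emph{block} is a maximal 2EC subgraph of $S$ with at least one edge. A vertex in no block is \emph{lonely}, and a lonely vertex of degree at least 3 is \emph{branching}. Degrees refer to $S$. Blocks and lonely vertices are called \emph{pieces}. The pieces and bridges of a component form a tree, and we speak of \emph{tree paths} between its vertices. A component is \emph{complex} if it has a bridge. In that case the leaves of its tree are blocks, called \emph{leaf blocks}.

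\begin{definition}
A cover is \emph{admissible} if every block has at least 5 vertices. It is \emph{canonical} if, in addition, every 2EC component with at most 9 edges is a cycle and every leaf block with at most 6 edges is a cycle.
\end{definition}

\begin{lemma}\label{lem:canonical}
A $C_{\le4}$-free cover can be turned in polynomial time into a canonical cover with no more edges.
\end{lemma}

The proof is in Appendix~\ref{app:canonical}. The later steps only maintain admissibility.

\paragraph{Credits.}
A \emph{small cycle} is a component that is a cycle of length at most 9. A \emph{light block} is a leaf block that is a cycle of length 5 or 6. An admissible cover $S$ receives the following nonnegative credits.
\begin{itemize}
\item Every component has credit $1$, and every bridge has credit $c$.
\item A lonely vertex of degree $d$ has credit $(1-3c)(d-2)$.
\item The block of a small cycle of length $k$ has credit $ck-1$.
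\item A light block has credit $1-2c$ if its length is 5, and $1-c$ if its length is 6.
\item Every other block has credit $1$.
\end{itemize}
Let $\cost(S)$ be $|S|$ plus the sum of all credits. For vertices $x,y$ of one component, let $\val(x,y)$ be the total credit of the pieces and bridges on the tree path from $x$ to $y$, including its end pieces. Since $c\ge1/5$, a tree path has credit at least 1 if it contains
\begin{equation}\label{eq:one}
\text{five bridges,\quad or three bridges and a branching vertex,\quad or two bridges and a block.}
\end{equation}

\begin{lemma}\label{lem:initial}
A canonical cover $H$ satisfies $\cost(H)\le(1+c)|H|+(3-14c)(|H|-n)$.
\end{lemma}

This is also proved in Appendix~\ref{app:canonical}.

\paragraph{Merges.}
A \emph{merge} is an operation of the following form. Choose $j\ge1$ components and a subtree of the tree of each. The subtrees must together contain at least two pieces, one of them a block. Let $\Omega$ be the set of their vertices. Then add and delete edges inside $\Omega$ so that the resulting cover $S'$ induces a 2EC graph on $\Omega$.

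The \emph{price} of the merge is $|S'|-|S|-(j-1)$. Its \emph{value} is the total credit of the pieces and bridges in the chosen subtrees. In $S'$ the $j$ components have become one, and $\Omega$ is a block with credit at most 1. All other pieces and bridges keep their credits. Hence $S'$ is admissible and
\begin{equation}\label{eq:merge}
\cost(S')\le\cost(S)+\text{price}+1-\text{value}.
\end{equation}
A merge is \emph{cheap} if its value is at least its price plus 1.

Our merges are built from links. A \emph{link} between distinct vertices $x,y$ of a component $K$ is either an edge $xy\notin S$, or a sequence of edges leading from $x$ through distinct other components to $y$. It may enter and leave such a component at different vertices. Thus $x$ and $y$ are linked whenever they have neighbors in the same component of $G-V(K)$. Two links are \emph{disjoint} if they traverse no common component.

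When we add a link, $\Omega$ includes the tree path from entry to exit in each traversed component. A link through $i$ components has $i+1$ edges. So a merge that adds $m$ disjoint links of $K$ and deletes $d$ edges has price $m-d$.

\paragraph{Bridge covering.}
For a bridge $e=qu$ of a component $K$, let $K_q$ and $K_u$ be the components of $K-e$ that contain $q$ and $u$. A vertex $z\in K_u$ is \emph{far} if $c+\val(u,z)\ge1$.

\begin{lemma}[Sweep Lemma]\label{lem:sweep}
Let $e=qu$ be a bridge of an admissible cover, where $u$ has degree 2. In polynomial time one can find a vertex $r\in K_q$, a far vertex $z\in K_u$, and either
\begin{enumerate}[label=(\roman*)]
\item a link between $r$ and $z$, or
\item a bridge $xx'$ on the tree path from $u$ to $z$, with $x$ closer to $u$, together with disjoint links between $r$ and $x'$ and between $x$ and $z$.
\end{enumerate}
\end{lemma}

Add these links, and in case (ii) delete $xx'$. We call this a \emph{sweep} of $e$ from $r$. It has price 1, and it arranges all pieces of the tree path from $r$ to $z$ on a cycle through $e$. The bridge $e$ and the part of this path in $K_u$ contribute at least 1 to the value.

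A cover is \emph{reduced} if it is admissible, every bridge has an end of degree 2, and every block of a complex component is light.

\begin{lemma}[Bridge Covering]\label{lem:bridge}
If an admissible cover is not reduced, one can find in polynomial time either a cheap merge, or a bridge whose deletion leaves an admissible cover of no larger cost.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:bridge}. A reduced cover may still have bridges. They are dealt with during gluing, which is the subject of Section~\ref{sec:gluing}.

\begin{lemma}[Gluing]\label{lem:gluing}
If a reduced cover is disconnected and has a block with at least 55 vertices, one can find a cheap merge in polynomial time.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:reduction}, it suffices to find a solution with at most $b(G)-11$ edges when $G$ is structured and $n>n_0$. Theorem~\ref{thm:NT} and Lemma~\ref{lem:canonical} give a canonical cover $H$ with $|H|\le(1+\eps/3)\opt$.

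We first create a block with at least 55 vertices. Let $Q$ be a block with fewer vertices, and let $K$ be its component. If $K=Q$, there is a link between two vertices of $Q$ through another component, because $G$ is 2-vertex-connected. Otherwise there is a link between the two sides of a bridge at $Q$, because $G$ is 2EC. Adding this link enlarges $Q$ and raises the cost by at most 2, by~\eqref{eq:merge}. At most 50 such merges are needed.

Next we apply Lemmas~\ref{lem:bridge} and~\ref{lem:gluing} as long as possible. No step splits a block or raises the cost, and each step lowers the total number of pieces and bridges. The final cover $S$ is reduced and connected. Its large block is not light, so $S$ is 2EC. By Lemma~\ref{lem:initial} and $(1+c)+(3-14c)\le7/5$,
\[
|S|\le\cost(H)+100\le(1+c)\opt+(3-14c)(\opt-n)+\tfrac7{15}\eps\cdot\opt+100\le b(G)-11,
\]
where the last step uses $\eps\cdot\opt\ge250$. We run the whole algorithm with $c=3/14$ and with $c=1/5$, and return the smaller solution.
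\end{proof}

\section{Gluing}\label{sec:gluing}

In this section $S$ is as in Lemma~\ref{lem:gluing}. The block with at least 55 vertices is not light, so it is a component. We call it the \emph{root} $R$. Its block has credit 1. Let $\hat G$ be the graph obtained from $G$ by contracting each component of $S$ to a \emph{node}. Each node is a small cycle, a \emph{large} component (2EC, with block credit 1), or a complex component whose blocks are all light.

We assume throughout that there is no cheap merge and derive a contradiction. Each use of this assumption exhibits a specific merge, and all objects involved are found by path and flow computations. The proof is therefore a polynomial-time algorithm that finds a cheap merge.

Let $X\ne R$ be a node. The \emph{root side} of $X$ is the component of $\hat G-X$ containing $R$. A link of $X$ either runs within the root side or avoids it. A \emph{route} from $x\in V(X)$ is a path from $X$ to $R$ in $\hat G$ whose first edge is incident to $x$. A vertex that has a route is a \emph{terminal}. The terminals separate the rest of $X$ from $R$, so by (S2) every node $X\ne R$ has at least three terminals.

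Distinct terminals $x,y$ are \emph{independent} if they have routes that share no node other than $X$ and $R$. Two such routes form a link through $R$, which we call an \emph{ear} of $X$ between $x$ and $y$. Adding the ear is a merge of price 1 and value at least $1+\val(x,y)$. Hence
\begin{equation}\label{eq:val}
\val(x,y)<1\qquad\text{for all independent terminals }x,y.
\end{equation}

A node other than $X$ and $R$ \emph{dominates} a terminal $x$ if it lies on every route from $x$. Let $d(x)$ be the last dominator on a route from $x$, and let $d(x)=x$ if there is none. If $D$ dominates $x$, the later dominators of $x$ are exactly the nodes that separate $D$ from $R$ in $\hat G-X$. So $d(x)$ does not depend on the route, and terminals with a common dominator have the same $d$. By Menger's theorem, distinct terminals are independent exactly when they have no common dominator, that is, when $d(x)\ne d(y)$. We group the terminals of $X$ into \emph{classes} by the value of $d$.

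We first show that a node with three classes is a cycle of length 8 or 9. Then we look for an ear that contains two such nodes.

\subsection{Nodes with Three Classes}

\begin{lemma}\label{lem:cycle}
Let $X\neq R$ be a node with $j\ge3$ classes. Suppose that all terminals of $X$ lie in a block $C$ that is a cycle of length $k\le9$. Then $j=3$ and $k\ge8$.
\end{lemma}
\begin{proof}
Orient $C$, and write $x^+$ for the successor of $x$. No two independent terminals are consecutive on $C$. Otherwise we could add an ear between them and delete the edge joining them, which has price 0 and value at least 1. From each class, choose a terminal $x$ such that the next terminal along $C$ is in another class. Let $W$ be the set of the $j$ successors $x^+$. No vertex of $W$ is a terminal, and so $k\ge2j$.

A \emph{child} is a component of $G-V(C)$ that does not contain $R$. By (S4), the children have at most 54 vertices in total.

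\emph{The child containing $X-V(C)$.} Suppose that $X\ne C$. Then $C$ is light, so $k=6$. Write $C=x_1\dots x_6$, where the terminals are $x_1,x_3,x_5$ and $W=\{x_2,x_4,x_6\}$. Let $y_0\in V(C)$ be the end of the bridge at $C$, and let $Z^*$ be the child containing $X-V(C)$. We claim that $Z^*$ has no neighbor in $W$.

Suppose that $x_2$ is a neighbor. If $y_0\ne x_2$, take a link from $x_2$ to $X-V(C)$. If $y_0=x_2$, take a link to $X-V(C)$ from another neighbor of $Z^*$ on $C$. In both cases the link and a tree path connect $x_2$ to another vertex of $C$ by way of the bridge, and the link avoids the root side. Add this link and an ear between $x_1$ and $x_3$, and delete $x_1x_2$. The price is 1 and the value is at least $1+(1-c)+c=2$, a contradiction.

So, whether or not $X=C$, every child adjacent to $W$ is a union of components of $S$.

\emph{No two vertices of $W$ are adjacent or share a child.} Otherwise some $x^+,y^+\in W$ are joined by a link that avoids the root side. Add this link and an ear between $x$ and $y$, and delete $xx^+$ and $yy^+$. This has price 0 and value at least 1.

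\emph{A contractible subgraph.} For $w\in W$, let $Z_w$ be the vertex set of the children adjacent to $w$. Let $o_w$ be the minimum number of edges incident to $Z_w$ that form a 2EC graph on $Z_w\cup V(C)$ once $C$ is contracted. (If $Z_w=\emptyset$, then $o_w=0$.) Every solution has at least
\[
\varphi_w=\max\{o_w,\,|Z_w|+2\}
\]
edges incident to $Z_w\cup\{w\}$. The two bounds follow by contracting the complement of $Z_w$ and of $Z_w\cup\{w\}$, respectively. We claim that
\begin{equation}\label{eq:child}
o_w\le\tfrac65(\varphi_w-2).
\end{equation}
This is clear if $Z_w=\emptyset$ or $o_w\ge12$. It also holds if $o_w\le|Z_w|+1$, since a nonempty $Z_w$ has at least 5 vertices.

In the remaining case $|Z_w|+2\le o_w\le11$. Then $Z_w$ has at most 9 vertices, so it is a single 2EC component of $S$. It is not a cycle, because (S5) would then give $o_w\le|Z_w|+1$. Hence it is large. By (S2) it has at least three neighbors on $C$. If two of them are consecutive, link them through $Z_w$ and delete the edge between them. This has price 0 and value at least 1.

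Otherwise, let $w=x^+$ and let $x'$ be the next terminal after $x$. At most $k-5\le4$ vertices lie strictly between $x$ and $x'$. So $Z_w$ has a neighbor $t$ on the closed arc from $x'$ to $x$. Add a link between $w$ and $t$ through $Z_w$ and an ear between $x$ and $x'$, and delete $xw$. This has price 1 and value at least 2. Both merges are cheap, which proves~\eqref{eq:child}.

Let $F$ consist of $C$ and edge sets attaining the numbers $o_w$. It is 2EC and has at most 63 vertices. The edges counted by the numbers $\varphi_w$ are distinct for distinct $w$, and they have both ends in $V(F)$. With $\varphi=\sum_w\varphi_w$, we have
\[
|F|\le k+\tfrac65\varphi-\tfrac{12}5j\qquad\text{and}\qquad|V(F)|\le k+\varphi-2j .
\]
If $k\le2j+1$, then $k\le12j/5$ because $j\ge3$, and $F$ is contractible. This contradicts (S1). Hence $2j+2\le k\le9$.
\end{proof}

\begin{lemma}\label{lem:complex}
A complex component has at most two classes.
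\end{lemma}
\begin{proof}
Suppose that a complex component $K$ has at least three classes.

\emph{Step 1: all terminals are lonely.} Suppose that a block $B$ contains a terminal. It is a leaf block, and its neighbor $u$ in the tree has degree 2. Let $L=K-V(B)-u$. By~\eqref{eq:one} and~\eqref{eq:val}, no terminal in $L$ is independent of a terminal in $B$. If $L$ had a terminal, all terminals other than $u$ would thus be in one class. So $L$ has no terminal.

Suppose that $u$ is a terminal. It is independent of some $x\in V(B)$. Since $u$ is not a cut vertex of $G$, there is a link between $L$ and $B$, and it avoids the root side. Add this link and an ear between $x$ and $u$, and delete the bridge between $B$ and $u$. The merged subtree contains $B$ and at least two bridges. So the price is 1 and the value is at least 2, a contradiction. Hence all terminals lie in $B$, which contradicts Lemma~\ref{lem:cycle} because $|B|\le6$.

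\emph{Step 2: sweeps.} Let $e=qu$ be a bridge such that $u$ has degree 2 and $K_q$ contains terminals of two classes. Then each terminal in $K_u$ is independent of a terminal in $K_q$. Take a sweep of $e$, with the notation of Lemma~\ref{lem:sweep}. We show that its links avoid the root side.

By~\eqref{eq:val}, the far vertex $z$ is not a terminal, so the link ending in $z$ avoids the root side. If, in case (ii), the link between $r$ and $x'$ uses the root side, then $x'$ is a terminal. We can then replace this link by an ear between $x'$ and a terminal in $K_q$. The result is a sweep of value at least 2, a contradiction.

The sweep is therefore disjoint from every ear of $K$. This implies the following.
\begin{quote}
$(\ast)$ If $u$ is a terminal and $y\in K_q$ is a terminal independent of $u$, then $q$ is not on the tree path from $r$ to $y$. In particular, $y\ne q$.
\end{quote}
Otherwise, perform the sweep, add an ear between $u$ and $y$, and delete $e$. We obtain a cycle that runs from $u$ along the sweep to $r$, then along the tree through $q$ to $y$, and then along the ear back to $u$. Its price is 1 and its value is at least 2.

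\emph{Step 3: independent triples.} Let $x,y,z$ be pairwise independent terminals. Suppose that they do not lie on one tree path. Then the paths between them meet in a branching vertex $v$. By~\eqref{eq:one} and~\eqref{eq:val}, all three are adjacent to $v$, so $x$ has degree 2. Sweep the bridge $vx$, from a vertex $r\in K_v$. The vertex $v$ lies on the tree path from $r$ to $y$ or on the one from $r$ to $z$, contradicting $(\ast)$.

So we may assume that $y$ lies on the tree path $P$ from $x$ to $z$. By $(\ast)$, if $x$ or $z$ is adjacent to $y$ on $P$, then it is branching. If $P$ contains a branching vertex, then $P$ has only two bridges by~\eqref{eq:one} and~\eqref{eq:val}. Then both $x$ and $z$ are branching, and $\val(x,z)\ge2c+2(1-3c)\ge1$, a contradiction. Thus all vertices of $P$ have degree 2, and neither $x$ nor $z$ is adjacent to $y$. As $P$ has at most four bridges, every independent triple has the form $v_0,v_2,v_4$, where $v_0v_1v_2v_3v_4$ is a tree path of vertices of degree 2.

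\emph{Step 4: a fourth terminal.} Fix such a triple. If there were no other terminal, the triple would separate at least two leaf blocks from $R$, contrary to (S3). A fourth terminal forms an independent triple with two of $v_0,v_2,v_4$. By Step 3 and symmetry, it is the end $v_6$ of a tree path $v_0\dots v_6$ of vertices of degree 2, and it is independent of $v_2$.

Sweep the bridge $v_1v_0$, with $q=v_1$ and $u=v_0$. By $(\ast)$ with $y=v_2$, we have $r\ne v_1$, so the cycle of the sweep contains $v_2$. Now also add an ear between $v_2$ and $v_6$. The price is 2. The root contributes 1 to the value, the bridge $v_1v_0$ and the path beyond it contribute at least 1, and the five bridges between $v_1$ and $v_6$ contribute at least 1. This merge is cheap, a contradiction.
\end{proof}

By~\eqref{eq:val}, a large component other than $R$ has only one class. Together with the two lemmas, this gives the first claim below. The second follows because an ear through two such cycles has value at least $1+2(8c-1)\ge2$.

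\begin{corollary}\label{cor:three}
A node with at least three classes is a cycle of length 8 or 9 and has exactly three classes. No ear of such a node contains another such node.
\end{corollary}

\subsection{Closest Cuts}

Let $X$ be a node with at least two classes. A \emph{cut} for $X$ is a set $\Gamma$ that meets every route from $X$, where each element of $\Gamma$ is a vertex of $X$ or a node other than $X$ and $R$. Let $\rho(X)$ be the minimum size of a cut. It is at least 2, because $X$ has an ear. It is at most the number of classes, because the values $d(x)$ form a cut.

For a cut $\Gamma$, let $Z$ be the set of nodes reachable from $R$ in $\hat G-X-\Gamma$. A \emph{closest cut} is a minimum cut for which $Z$ is inclusion-wise minimal. An \emph{exit} of $\gamma\in\Gamma$ is a vertex of $\gamma$ with a neighbor in a node of $Z$. (If $\gamma$ is a vertex, its only exit is $\gamma$ itself.) Every vertex outside $Z$ with a neighbor in $Z$ is an exit of some element of $\Gamma$.

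By Menger's theorem there are $\rho(X)$ routes with distinct first vertices that share only $X$ and $R$. Each meets exactly one $\gamma\in\Gamma$. Let $P_\gamma$ be its initial part up to $\gamma$. This part avoids $Z$, and it is trivial if $\gamma$ is a vertex.

\begin{lemma}\label{lem:cut}
Let $\Gamma$ be a closest cut for $X$, and let $\gamma\in\Gamma$.
\begin{enumerate}[label=(\alph*)]
\item No node of $Z\setminus\{R\}$ meets all paths that lead from exits of $\gamma$ through $Z$ to $R$.
\item For every exit $w$ of $\gamma$, some ear of $X$ follows $P_\gamma$ and leaves $\gamma$ at $w$.
\item If $\gamma$ is a node with at least two exits, then $\gamma$ has an ear between two exits that traverses only nodes of $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
If a node $D$ violated (a), replacing $\gamma$ by $D$ would give a minimum cut with a smaller set $Z$. For (b), take another $\gamma'\in\Gamma$. By (a) for $\gamma'$ and Menger's theorem, there are paths through $Z$ to $R$ from $w$ and from an exit of $\gamma'$ that share only $R$. Prepend $P_\gamma$ and $P_{\gamma'}$ to them. Part (c) follows from (a) and Menger's theorem, applied to the exits of $\gamma$.
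\end{proof}

\begin{lemma}\label{lem:rank2}
If $X$ has at least two classes and $\rho(X)=2$, then there is a node $D\notin\{X,R\}$ that has at least three classes and lies on every ear of $X$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be a closest cut. Every ear of $X$ meets both of its elements. For a node $D\in\Gamma$, an \emph{entry} is a vertex of $D$ adjacent to the component of $\hat G-D-Z$ that contains $X$.

We claim that some node $D\in\Gamma$ has at least two entries and at least two exits. Otherwise, choose from each $\gamma\in\Gamma$ its unique exit if there is only one, and its unique entry if not. Consider a path in $G$ from $V(X)$ to $V(R)$. It first enters $Z$ from an exit of some $\gamma$. If $\gamma$ is a node, the path first entered $\gamma$ at an entry. So the path contains a chosen vertex. The two chosen vertices thus separate at least three vertices of $X$ from $R$, contrary to (S2).

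Let $\gamma'$ be the other element of $\Gamma$. We now consider routes and dominators for the node $D$. An exit of $D$ has a route within $Z$, so it has no dominator outside $Z$. An entry of $D$ can reach $X$, and then $\gamma'$ along $P_{\gamma'}$, without using $D$ or $Z$. By Lemma~\ref{lem:cut}(a) for $\gamma'$, it is a terminal with no dominator in $Z$. Hence an entry and an exit are independent unless they are equal, and a vertex that is both forms a class by itself.

By Lemma~\ref{lem:cut}(c), $D$ has independent exits $w$ and $w'$. If some entry differs from both, we have three classes. Otherwise $w$ and $w'$ are both entries. Then each forms a class by itself, and a third terminal of $D$ lies in a third class.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:gluing}}

Take a node adjacent to $R$. A terminal adjacent to $R$ forms a class by itself, so this node has at least two classes. If it has exactly two, Lemma~\ref{lem:rank2} applies to it. In either case some node $X$ has at least three classes. By Corollary~\ref{cor:three}, $X$ is a cycle of length 8 or 9 with exactly three classes. By the same corollary and Lemma~\ref{lem:rank2}, $\rho(X)\ne2$. So $\rho(X)=3$. Let $\Gamma$ be a closest cut for $X$, with its set $Z$.

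\medskip\noindent\textbf{(a) Some node $D\in\Gamma$ has at least two exits.}
Choose an exit different from the vertex at which $P_D$ enters $D$. Lemma~\ref{lem:cut}(b) gives an ear of $X$ that enters and leaves $D$ at different vertices. The same cycle of $\hat G$ is then an ear of $D$. So $D$ has at least two classes, and by Corollary~\ref{cor:three} it has exactly two.

By Lemma~\ref{lem:rank2}, some node $D'$ with at least three classes lies on every ear of $D$. By Lemma~\ref{lem:cut}(c), $D'\in Z$, and hence $D'\ne X$. So our ear of $X$ contains $D'$, contradicting Corollary~\ref{cor:three}.

\medskip\noindent\textbf{(b) Every element of $\Gamma$ has exactly one exit.}
The three exits separate the vertices of $Z$ from all other vertices. By (S3), at most 12 vertices lie outside $Z$. They form a union of components of $S$ that includes $X$. Since $X$ has at least 8 vertices and every component has at least 5, they are exactly the vertices of $X$.

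So $X$ has exactly three outer vertices, one in each class. By (S5), $G[V(X)]$ has a Hamiltonian path between two of them. Replace $X$ by this path and add an ear between its ends. This merge has price 0 and value at least 1, which is the final contradiction. \qed

\appendix
\section*{Appendix}

\section{A Reduction to Structured Graphs}\label{app:reduction}

We prove Lemma~\ref{lem:reduction} with a recursive algorithm on 2EC multigraphs. Steps 1--5 below adapt the reductions of~\cite{GGJ23,BGG25,HLL26}. Step 6 is a variant of the reduction in~\cite{GHL24} with a short proof, which we also need in Step 7.

If $n\le n_0$, we solve the instance exactly. We show by induction on $(n,|E|)$ that the output has at most $b(G)-11$ edges whenever $n\ge55$. For $55\le n\le n_0$ this holds because $c\cdot\opt\ge11$. For $n>n_0$ we use two kinds of steps.
\begin{itemize}
\item A \emph{local step with saving $s$} produces a smaller instance $G'$ on $n'$ vertices, with $\opt(G')\le\opt(G)-s$ and $n-n'\le\min\{s,62\}$. Any solution of $G'$ can be lifted to a solution of $G$ with at most $6s/5$ more edges. Since $n'\ge55$ and $b(G')\le b(G)-6s/5$, the bound is preserved.
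\item A \emph{split} produces instances $G_1,G_2$ on $n_1,n_2\ge55$ vertices, with $\opt(G_1)+\opt(G_2)\le\opt(G)$ and $n-7\le n_1+n_2\le n+1$. Their solutions can be combined using at most 9 more edges. The result has at most $b(G_1)+b(G_2)-22+9\le b(G)+7/5-13\le b(G)-11$ edges.
\end{itemize}
We apply the first of the following steps that is applicable. If none is, $G$ is structured and we call the given algorithm. Each step takes polynomial time. In particular, contractibility is tested by enumerating the edge subsets of $G[V(C)]$, keeping all other edges of $G$. The number of recursive calls is polynomial, since local steps decrease $(n,|E|)$ and add at most six edges, and splits satisfy $(n_1-1)+(n_2-1)\le n-1$. Separations are always named so that $|Y|\le|Y'|$.

\paragraph{Step 1: cut vertices.}
For a separation $(Y,\{v\},Y')$ with nonempty sides, the problems on $G[Y\cup\{v\}]$ and $G[Y'\cup\{v\}]$ are independent. If $|Y|\ge55$, we split. Otherwise we solve the first problem exactly and delete $Y$. The saving is the optimum of that problem.

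\paragraph{Step 2: loops and parallel edges.}
A 2-vertex-connected multigraph on at least three vertices has a simple optimal solution~\cite{HVV19,GGJ23}. So deleting a loop, or one of several parallel edges, is a local step with saving 0.

\paragraph{Step 3: (S1) fails.}
Contract a contractible subgraph $C$ on at most 63 vertices, and lift by adding $C$. The saving is $\max\{\frac56|C|,|V(C)|-1\}$.

\paragraph{Step 4: (S4) fails.}
Let $(Y,V(C),Y')$ be a violating separation. Split into the two graphs obtained by contracting $V\setminus Y$ and $V\setminus Y'$. Combine their solutions by adding $C$.

\paragraph{Separations of order 2 or 3.}
Let $(Y,N,Y')$ have order 2 or 3. Let $G_1$ be the graph on $Y\cup N$ formed by the edges incident to $Y$, and let $G_2=G-Y$. In Steps 5--7 both graphs are connected. For $|N|=2$ this follows from 2-vertex-connectivity. For $|N|=3$, condition (S2) will hold and both sides will have at least four vertices. By (S2), a side has at most three vertices in components of $G-N$ that miss a vertex of $N$. So each side contains a component adjacent to all of $N$.

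A spanning subgraph $H_i$ of $G_i$ is \emph{anchored} if it becomes 2EC when $N$ is contracted. Every component of an anchored subgraph meets $N$. For $a\in N$, let $\kappa_a(H_i)$ be the minimum of 2 and the size of a smallest edge cut of $H_i$ separating $a$ from $N\setminus\{a\}$. A cut of $G$ either leaves $N$ intact or separates one vertex of $N$ from the others. Therefore
\[
H_1\cup H_2\text{ is a solution}\iff H_1,H_2\text{ are anchored and }\kappa_a(H_1)+\kappa_a(H_2)\ge2\text{ for all }a\in N.
\]
In particular, two connected anchored subgraphs form a solution. An anchored subgraph with $t$ components can be made connected by adding $t-1$ edges.

If $|Y|\ge55$, we split into $G_1/N$ and $G_2/N$. We combine their solutions by making both connected, which takes at most 4 edges.

Otherwise, we compute by enumeration the minimum size $o$ of an anchored subgraph of $G_1$, and the minimum size $f$ of a connected one. We have
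\[
|Y|+1\le o\le f\le o+|N|-1\qquad\text{and}\qquad f\ge|Y|+|N|-1 .
\]
Below, $H_1\cup H_2$ denotes an optimal solution of $G$.

\paragraph{Step 5: (S2) fails.}
Here $N=\{a,a'\}$ and $2\le|Y|\le54$. Let $g$ be the minimum size of a 2EC spanning subgraph of $G_1$, with $g=\infty$ if there is none. By (S1), $g>6o/5$.

Suppose that $f=o$. Replace $Y$ by one vertex $y$ with edges $ya$ and $ya'$. If $\kappa_a(H_1)\le1$, these two edges can replace $H_1$. Otherwise $|H_1|\ge g\ge o+1$, and we also add at most one edge to make $H_2$ connected. So the saving is $o-2\ge|Y|-1$. To lift, replace the two edges by a connected anchored subgraph with $o$ edges.

Suppose that $f=o+1$. We claim that $g\ge o+2$. Otherwise $o\le4$. A smallest anchored subgraph of $G_1$ is disconnected, and its components are 2EC. So it consists, say, of the isolated vertex $a'$ and a cycle of length 3 or 4 through $a$ and all of $Y$. As $g<\infty$, the vertex $a'$ has two neighbors in $Y$. One of them, $y$, is adjacent to $a$ on the cycle. Replacing $ya$ by $ya'$ gives $f=o$, a contradiction.

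Now replace $Y$ by a new edge $aa'$. If $\kappa_a(H_1)=0$, we simply drop $H_1$. If $\kappa_a(H_1)=1$, then $|H_1|\ge o+1$, and the new edge replaces $H_1$. If $\kappa_a(H_1)=2$, then $|H_1|\ge o+2$, and we use the new edge and at most one edge that makes $H_2$ connected. So the saving is $o$. To lift, replace the new edge by a connected anchored subgraph with $o+1$ edges. If the new edge is not used, add an anchored subgraph with $o$ edges.

\paragraph{Step 6: (S3) fails.}
Here $|N|=3$ and $10\le|Y|\le54$. If $o=f$, contract $Y\cup N$. The saving is $o\ge|Y|+2$. To lift, add a connected anchored subgraph of $G_1$ and at most two edges that make the other part connected. This costs at most $o+2\le6o/5$ edges.

If $o<f$, delete $Y$ and add two new parallel edges between each pair of vertices of $N$. We claim that the saving is $s=\max\{|Y|,f-3\}$. It suffices to replace $H_1$ by at most $|H_1|-s$ new edges without lowering any $\kappa_a$.
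\begin{itemize}
\item If $H_1$ has three components, then $|H_1|\ge f-2$, and no new edge is needed.
\item If $H_1$ has two components, then $|H_1|\ge f-1$, and two parallel edges suffice. If moreover $|H_1|=|Y|+1$, then $H_1$ is a forest and one edge suffices.
\item If $H_1$ is connected, then $|H_1|\ge f$, and a triangle suffices. If moreover $|H_1|=|Y|+2$, then $H_1$ is a tree. At most one $a\in N$ then has $\kappa_a(H_1)=2$, and a path with two edges suffices.
\end{itemize}

To lift, suppose that the solution of the new instance uses $t$ new edges. If $t=0$, add an anchored subgraph of $G_1$ with $o\le f-1$ edges. If $t\ge1$, the solution without its new edges has at most $t$ components. Make it connected with at most $t-1$ edges, and add a connected anchored subgraph of $G_1$. In both cases the size grows by at most $f-1$. Finally, $f-1\le s+2\le6s/5$, because $s\ge10$.

\paragraph{Step 7: (S5) fails.}
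Let $C$ be a violating cycle, of length $k$. By (S2) it has at least three outer vertices, and no two of them are consecutive. Their successors on $C$ are inner and pairwise nonadjacent, since an edge $x^+y^+$ would give a Hamiltonian path from $x$ to $y$. The same holds for their predecessors.

If there are $j$ outer vertices, every solution thus has at least $2j$ edges inside $V(C)$. By (S1), $j=3$ and $k\in\{8,9\}$. Let $N$ be the set of outer vertices of $C$, and $Y$ the set of inner vertices. By (S1) again, $o\le k-2=|Y|+1$. Hence $G[Y]$ has a Hamiltonian path whose ends both have neighbors in $N$.

Suppose that $k=8$. The three arcs of $C-N$ have $1,2,2$ or $1,1,3$ vertices. The vertex of a one-vertex arc is both a successor and a predecessor. In the first case it is therefore isolated in $G[Y]$. In the second case, the two such vertices can have only one neighbor in $Y$, the middle vertex of the long arc. Neither case allows a Hamiltonian path in $G[Y]$.

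So $k=9$ and $o=7$. Let $y_1\dots y_6$ be the Hamiltonian path, and let $N=\{a,a',a''\}$. Suppose that $a$ is the only neighbor in $N$ of both $y_1$ and $y_6$. The two neighbors of $a'$ on $C$ then form a pair within $\{y_2,\dots,y_5\}$, and so do those of $a''$. The two pairs differ, because $C$ contains no 4-cycle. Among any two distinct pairs in $\{2,3,4,5\}$, some element of one is consecutive to some element of the other. So, up to symmetry, $a'y_i$ and $a''y_{i+1}$ are edges for some $i$. But then $a'y_i\dots y_1\,a\,y_6\dots y_{i+1}a''$ is a Hamiltonian path between outer vertices, a contradiction.

Hence the ends of the path can be joined to two distinct vertices of $N$. One more edge attaches the third vertex, so $f=8$. We apply the construction of Step 6 for the case $o<f$. Its saving is $s=6$, and lifting adds at most $f-1=7\le6s/5$ edges. This completes the proof of Lemma~\ref{lem:reduction}. \qed

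\section{Computation of a Canonical 2-Edge Cover}\label{app:canonical}

\begin{proof}[Proof of Lemma~\ref{lem:canonical}]
In a $C_{\le4}$-free cover $H$, a component on at most four vertices is a 4-cycle with at least one chord. Replace a chord by an edge that leaves the component. After repeating this, every component has at least five vertices.

We then run a local search among covers with this property. A move changes at most 20 edges and lexicographically decreases the triple (number of edges, number of components, number of bridges). The search stops after polynomially many moves. In the resulting cover $H$, no edge of a block joins two vertices of degree at least 3, since it could be deleted.

\emph{Blocks of complex components.} Let $B$ be a block of a complex component. Suppose that $B$ has at most four vertices, or that it is a leaf block with at most six edges that is not a cycle. Call a vertex of $B$ an \emph{attachment} if it is incident to a bridge.

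Since vertices of degree at least 3 are not adjacent in $B$, there are three possibilities. First, $B$ is a triangle or a 4-cycle with one attachment. Second, $B$ is a 4-cycle with two opposite attachments. Third, $B$ is $K_{2,3}$ or two triangles sharing a vertex, and its only attachment has degree at least 3 in $B$. In every case, let $A$ be the set of vertices adjacent in $B$ to all attachments. Then $|A|\ge2$ and $|V(B)\setminus A|\le2$.

By (S2), some $w\in A$ has a neighbor $z\notin V(B)$. If $z$ is in another component, let $p$ be any attachment. Otherwise, let $p$ be the attachment at which the tree path to $z$ leaves $B$. Replace $wp$ by $wz$. In the first case the number of components drops. In the second case a bridge at $p$ is covered and no new bridge appears. Both contradict local optimality.

\emph{Small 2EC components.} Suppose that a 2EC component $X$ has at most 9 edges and is not a cycle. Let $U=V(X)$, so $|X|\ge|U|+1$. By (S2), $U$ has at least three outer vertices. Local optimality gives two facts.
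\begin{enumerate}[label=(\arabic*)]
\item Let $X'$ be any 2EC spanning subgraph of $G[U]$ with $|X|$ edges. Every neighbor in $X'$ of a vertex of degree at least 3 has degree 2 and is inner. Otherwise the edge between them could be deleted, or replaced by an edge leaving $U$.
\item $G[U]$ has no Hamiltonian cycle and no Hamiltonian path that starts in an outer vertex. Such a path could replace $X$, together with an edge leaving $U$ at its start and a second edge at its other end.
\end{enumerate}

Cut $X$ at its vertices of degree at least 3 into \emph{chains}. By (1), each chain has at least two edges, and only a chain with at least four edges can have an outer vertex in its interior. So there are at most four chains, and at most two vertices of degree at least 3. Some chain must have at least four edges. This rules out four chains, and it also rules out three closed chains. Hence $X$ consists of two cycles sharing a vertex $p$, or it is a \emph{theta}, that is, three paths between two vertices.

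In the first case, one cycle has length at most 4. The two neighbors of $p$ on it are inner. By (S2), one of them, $x$, is adjacent to a vertex $z\ne p$ of the other cycle. Replacing $xp$ by $xz$ gives a theta. So we may assume that $X$ is a theta between $p$ and $q$. Its paths have lengths $(2,2,4)$, $(2,2,5)$, or $(2,3,4)$.

Let $p\,y_1\dots y_k\,q$ be the longest path. One of $y_2,\dots,y_{k-1}$ is outer, where $k\in\{3,4\}$. Let $W$ be the set of neighbors of $p$ or $q$ in $X$. These vertices are inner. We claim that every edge of $G[W]$ belongs to $X$. Any other edge would be of one of three types, each contradicting (2).
\begin{itemize}
\item It joins a neighbor of $p$ to a neighbor of $q$ on a different path. This gives a Hamiltonian cycle.
\item It is $y_1y_k$. Then $y_2\dots y_ky_1p$, followed by a short path to $q$ and the interior of the other short path, is a Hamiltonian path starting in $y_2$. By symmetry, another one starts in $y_{k-1}$.
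\item Up to symmetry, it is $y_1x_1$, where the short paths are $p\,x_1x_2\,q$ and $p\,w\,q$. Then $k=3$, and $y_2y_3\,q\,w\,p\,y_1x_1x_2$ is a Hamiltonian path.
\end{itemize}
Consequently every solution has at least as many edges incident to $W$ as $X$ has, and all of them lie inside $U$. This number is $|X|$ if $k=3$, and it is $8=|X|-1$ if $k=4$. So $X$ is contractible, contrary to (S1).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:initial}]
Give $c$ to each edge of $H$. A small cycle of length $k$ needs exactly $ck$. Any other 2EC component needs 2 and has at least $10c\ge2$.

Consider a complex component with $\ell\ge2$ leaf blocks. Each bridge pays for itself, and so does each non-leaf block, which has at least five edges. After paying its own credit, each leaf block has at least $7c-1$ left. Indeed, this holds with equality for light blocks, and all other leaf blocks have at least seven edges. The component and its lonely vertices need at most $1+(1-3c)(\ell-2)$. The shortfall is thus at most
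\[
1+(1-3c)(\ell-2)-\ell(7c-1)=(3-14c)-(\ell-2)(10c-2)\le3-14c .
\]
Finally, there are at most $|H|-n$ complex components. This is because each of them has more edges than vertices, and no component has fewer edges than vertices.
\end{proof}

\section{Bridge Covering}\label{app:bridge}

\begin{proof}[Proof of Lemma~\ref{lem:sweep}]
By~\eqref{eq:one}, the vertices of $K_u$ that are not far form a path $u=u_1,\dots,u_m$ of lonely vertices. Here $m\le4$, and $u_1,\dots,u_{m-1}$ have degree 2. The tree path from $u$ to any far vertex contains all of $u_1,\dots,u_m$. Both $K_q$ and $K_u$ contain a block. So $K_q$ has at least five vertices, and there are at least five far vertices.

Assume that no link joins $K_q$ to a far vertex, since otherwise (i) holds. Let $Y_0$ consist of $K_q$ and all components of $G-V(K)$ adjacent to $K_q$. Every neighbor of $Y_0$ outside $Y_0$ is $u_1$ or a vertex $u_i$ linked to $K_q$. By (S2) there are at least three such neighbors. Hence the set
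\[
A=\{u_a: 1\le a<m,\ u_{a+1}\text{ is linked to }K_q\}
\]
has at least two elements.

Suppose that some $u_a\in A$ is linked to a far vertex $z$. This link is disjoint from the link between $K_q$ and $u_{a+1}$, since otherwise $K_q$ would be linked to $z$. So (ii) holds with $x=u_a$ and $x'=u_{a+1}$.

Suppose that there is no such link. Let $Y$ consist of $Y_0$, $A$, and all components of $G-V(K)$ adjacent to $A$. No far vertex is in $Y$ or adjacent to $Y$. All neighbors of $Y$ outside $Y$ therefore lie in $\{u_1,\dots,u_m\}\setminus A$, which has at most two elements. This contradicts (S2).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bridge}]
Suppose that both ends of some bridge have degree at least 3. Delete this bridge. The result is a cover with the same blocks. It has one edge fewer and one component more. No piece gains credit: degrees only drop, and a light block that becomes a small cycle has $5c-1\le1-2c$ or $6c-1\le1-c$. So the cost does not increase.

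Otherwise, since the cover is not reduced, some complex component has a block $Q$ that is not light and thus has credit 1. Let $qu$ be a bridge with $q\in V(Q)$. Then $u$ has degree 2. A sweep of $qu$ has price 1. Its tree path contains $Q$, so its value is at least 2, and it is a cheap merge.
\end{proof}

\begin{thebibliography}{BGG{\etalchar{+}}25}
\small

\bibitem[Ame26]{Ame26}
A.~Jabal Ameli. Improved approximations for two-edge-connected and two-vertex-connected spanning subgraphs. Manuscript, 2026. Cited after~\cite{NT26}.

\bibitem[BGG+25]{BGG25}
M.~Bosch-Calvo, M.~Garg, F.~Grandoni, F.~Hommelsheim, A.~Jabal Ameli, and A.~Lindermayr. A $5/4$-approximation for two-edge connectivity. \emph{STOC}, 653--664, 2025. arXiv:2408.07019.

\bibitem[CE72]{CE72}
V.~Chv\'atal and P.~Erd\H{o}s. A note on Hamiltonian circuits. \emph{Discrete Mathematics} 2, 1972.

\bibitem[CL99]{CL99}
A.~Czumaj and A.~Lingas. On approximability of the minimum-cost $k$-connected spanning subgraph problem. \emph{SODA}, 281--290, 1999.

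\bibitem[CP80]{CP80}
G.~Cornu\'ejols and W.~Pulleyblank. A matching problem with side conditions. \emph{Discrete Mathematics} 29, 135--159, 1980.

\bibitem[CSS01]{CSS01}
J.~Cheriyan, A.~Seb\H{o}, and Z.~Szigeti. Improving on the 1.5-approximation of a smallest 2-edge connected spanning subgraph. \emph{SIAM Journal on Discrete Mathematics} 14, 170--180, 2001.

\bibitem[Fer98]{F98}
C.~G.~Fernandes. A better approximation ratio for the minimum size $k$-edge-connected spanning subgraph problem. \emph{Journal of Algorithms} 28, 1998.

\bibitem[GGJ23]{GGJ23}
M.~Garg, F.~Grandoni, and A.~Jabal Ameli. Improved approximation for two-edge-connectivity. \emph{SODA}, 2023. arXiv:2209.10265.

\bibitem[GHL24]{GHL24}
M.~Garg, F.~Hommelsheim, and A.~Lindermayr. Two-edge connectivity via Pac-Man gluing. arXiv:2408.05282, 2024.

\bibitem[Har24]{H24}
D.~Hartvigsen. Finding triangle-free 2-factors in general graphs. \emph{Journal of Graph Theory} 106, 581--662, 2024.

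\bibitem[HLL26]{HLL26}
F.~Hommelsheim, A.~Lindermayr, and Z.~Liu. A better-than-$5/4$-approximation for two-edge connectivity. \emph{SODA}, 1468--1520, 2026. arXiv:2509.19655.

\bibitem[HVV19]{HVV19}
C.~Hunkenschr\"oder, S.~Vempala, and A.~Vetta. A $4/3$-approximation algorithm for the minimum 2-edge connected subgraph problem. \emph{ACM Transactions on Algorithms} 15, 2019.

\bibitem[KN23]{KN23}
Y.~Kobayashi and T.~Noguchi. An approximation algorithm for two-edge-connected subgraph problem via triangle-free two-edge-cover. \emph{ISAAC}, 49:1--49:10, 2023.

\bibitem[KN26]{KN26}
Y.~Kobayashi and T.~Noguchi. An approximation algorithm for 2-vertex-connectivity via cycle-restricted 2-edge-covers. \emph{ESA}, 93:1--93:14, 2026.

\bibitem[KV94]{KV94}
S.~Khuller and U.~Vishkin. Biconnectivity approximations and graph carvings. \emph{Journal of the ACM} 41, 1994.

\bibitem[NT26]{NT26}
T.~Noguchi and T.~Terao. A simple PTAS for square-free 2-matching. arXiv:2612.02081, 2026.

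\bibitem[SV14]{SV14}
A.~Seb\H{o} and J.~Vygen. Shorter tours by nicer ears: $7/5$-approximation for the graph-TSP, $3/2$ for the path version, and $4/3$ for two-edge-connected subgraphs. \emph{Combinatorica} 34, 597--629, 2014.

\end{thebibliography}
\end{document}
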